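\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\conn}{\leftrightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}

\title[Moderate deviations of the chemical distance]{A short proof of the moderate deviations of the chemical distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Garet and Marchand on the chemical distance in supercritical Bernoulli percolation: moderate deviations, the variance bound, the rate of convergence of the mean and the quantitative shape theorem. Concentration follows from Talagrand's convex distance inequality and a deterministic comparison of two typical configurations, with no auxiliary metric. The mean is controlled by cutting one geodesic at $d$ points, an idea of Burago and Cooperman.
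\end{abstract}

\maketitle

\section{Introduction and results}

Fix $d\ge2$ and $p>p_c(\Zd)$. Under $\P$, the edges of $\Zd$ are independently open with probability $p$ and closed otherwise. Almost surely there is exactly one infinite open cluster, $C_\infty$. We write $x\conn y$ when an open path joins $x$ to $y$. The chemical distance $D(x,y)$ is the least number of edges in such a path, and is infinite if there is none.

Garet and Marchand showed that $D$ is asymptotic to a deterministic norm $\mu$~\cite{GM04}, obtained the corresponding large deviation bounds~\cite{GM07}, and then proved the following theorem~\cite{GM09}. Our purpose is to give it a simpler proof. Let $B^0(t)=\{x\in\Zd: D(0,x)\le t\}$ and $\mathcal B^0_\mu(t)=\{x\in\Rd:\mu(x)\le t\}$.

\begin{theorem}\label{thD}
There are constants $A,B,C>0$ with the following properties. For all $y\in\Zd$,
\begin{equation}\label{L1}
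\E\big(|D(0,y)-\mu(y)|\,\1_{\{0\conn y\}}\big)\le C\sqrt{\|y\|_1}\,\log(1+\|y\|_1).
\end{equation}
For all $y\ne0$ and $x\in[C(1+\log\|y\|_1),\sqrt{\|y\|_1}]$,
\begin{equation}\label{modD}
\P\big(|D(0,y)-\mu(y)|>x\sqrt{\|y\|_1},\ 0\conn y\big)\le Ae^{-Bx}.
\end{equation}
Almost surely on $\{0\in C_\infty\}$, for all large $t$,
\begin{equation}\label{shape}
\mathcal B^0_\mu(t-C\sqrt t\log t)\cap C_\infty\subset B^0(t)\subset\mathcal B^0_\mu(t+C\sqrt t\log t).
\end{equation}
\end{theorem}

As in~\cite{GM09}, the work is done on a finite version of $D$. Let $x^*$ be the point of $C_\infty$ nearest to $x$ for $\|\cdot\|_1$, ties being broken by the lexicographic order of $x^*-x$. Set
\[
D^*(x,y)=D(x^*,y^*),\qquad h(y)=\E D^*(0,y).
\]
Then $D^*$ is symmetric, satisfies the triangle inequality, agrees with $D$ on $C_\infty$, and has a translation invariant law. We also prove the second theorem of~\cite{GM09} in full.

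\begin{theorem}\label{thD*}
Let $L>0$. There are constants $A,B,C>0$ such that the following hold for all $y\in\Zd\setminus\{0\}$, with $n=\|y\|_1$. First,
\begin{equation}\label{var}
\Var D^*(0,y)\le Cn\log(1+n).
\end{equation}
For all $x\in[C(1+\log n),L\sqrt n]$,
\begin{equation}\label{mod}
\P\big(|D^*(0,y)-h(y)|>x\sqrt n\big)\le Ae^{-Bx}.
\end{equation}
The mean satisfies
\begin{equation}\label{mean}
0\le h(y)-\mu(y)\le C\sqrt n\,\log(1+n).
\end{equation}
For all $x\in[C(1+\log n),\sqrt n]$,
\begin{equation}\label{modmu}
\P\big(|D^*(0,y)-\mu(y)|>x\sqrt n\big)\le Ae^{-Bx}.
\end{equation}
\end{theorem}

Since Kesten~\cite{Kes93}, results of this kind have been proved by treating two questions in turn:
\begin{itemize}
\item how far $D^*(0,y)$ is from its mean $h(y)$;
\item how far $h(y)$ is from $\mu(y)$.
\end{itemize}

For the first question, the obstacle is that closing one edge can change $D^*$ by an arbitrary amount. Garet and Marchand add long edges inside mesoscopic blocks, prove that the new metric concentrates by means of two exponential Efron--Stein inequalities, and show by renormalization that it usually coincides with $D^*$. Later, Dembin~\cite{Dem22} obtained a sublinear variance, and Can and Nguyen~\cite{CN24} obtained concentration at scale $\sqrt{n/\log n}$. These estimates are sharper than \eqref{var} and \eqref{mod}, and we do not recover them. Their proofs are much longer: that of~\cite{CN24} uses a truncated passage time, effective radii, greedy lattice animals and entropy inequalities.

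We keep the blocks of~\cite{GM09}, and their choice of block size, but use no second metric. Talagrand's inequality~\cite{Tal95}, which he applied to first-passage percolation with finite weights, compares two \emph{sets} of configurations, and both sets can be taken to consist of typical configurations. It is then enough to follow a geodesic of one configuration in the other, jumping over the blocks where they differ. Detours around closed edges are a familiar device (see for instance~\cite{CN24}). Here none has to be constructed, because the triangle inequality for $D^*$ supplies them. This argument, Lemma~\ref{repair} and Proposition~\ref{conc}, is the part of the proof that appears to be new.

For the second question, Garet and Marchand adapt Alexander's theory of subadditive functions~\cite{Ale97}. This requires counting skeletons and a BK-type inequality, which is delicate because $D^*$ is not monotone. Tessera~\cite{Tes14} gave another method for first-passage percolation. We follow instead the argument of Cooperman~\cite[Section~5]{Coo22} for the random G equation, whose deterministic ancestor is due to Burago~\cite{Bur92}. By the Hobby--Rice theorem~\cite{HR65}, a geodesic from $0$ to $2y$ splits into $d+1$ arcs that can be sorted into two groups, each of displacement $y$. Hence $h(2y)$ is close to $2h(y)$. No independence or monotonicity is needed beyond the concentration estimate and one use of Harris's inequality.

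Section~\ref{sec:est} lists the percolation results we use and reduces Theorem~\ref{thD} to Theorem~\ref{thD*}. Section~\ref{sec:mod} proves \eqref{var} and \eqref{mod}. Section~\ref{sec:mean} proves \eqref{mean} and \eqref{modmu}.

\section{Some estimates}\label{sec:est}

From now on $|x|=\|x\|_\infty$ and $\Lambda_r=\{x\in\Zd:|x|\le r\}$. The letters $C,c$ denote positive constants that depend only on $d$ and $p$ and may change from line to line.

\subsection{Classical estimates}

We use four published facts, all of which are also inputs of~\cite{GM09}.

Let $R=\sup\{|x|:0\conn x\}$. Finite clusters are small (\cite{CCGKS,GrM90}; see \cite[Theorems 8.18 and 8.21]{Gri99}):
\begin{equation}\label{finite}
\P(r\le R<\infty)\le Ce^{-cr}\qquad(r>0).
\end{equation}

The infinite cluster misses $\Lambda_r$ with probability at most $Ce^{-cr}$ (see~\cite{DS88} for $d=2$; for $d\ge3$, apply the slab theorem of~\cite{GrM90} to disjoint slabs crossing $\Lambda_r$). Equivalently,
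\begin{equation}\label{holes}
\P(|0^*|>r)\le Ce^{-cr}\qquad(r>0).
\end{equation}

By Antal and Pisztora~\cite[Theorem 1.1]{AP96}, there is a constant $\rho$ such that
\begin{equation}\label{AP}
\P\big(0\conn y,\ D(0,y)>\rho|y|\big)\le Ce^{-c|y|}\qquad(y\in\Zd).
\end{equation}

Finally, we recall what defines $\mu$~\cite{GM04}. It is the norm on $\Rd$ such that, for each $y\in\Zd\setminus\{0\}$, almost surely on $\{0\in C_\infty\}$,
\begin{equation}\label{defmu}
D(0,ky)/k\to\mu(y)\quad\text{as $k\to\infty$ along the integers $k$ with $ky\in C_\infty$.}
\end{equation}

\subsection{An estimate for the modified chemical distance}

\begin{lemma}\label{tail}
There is an integer $K\ge1$ such that, for all real $r\ge1$ and all $y\in\Lambda_r$,
\[
\P(D^*(0,y)>Kr)\le Ce^{-cr}.
\]
\end{lemma}

\begin{proof}
Let $z=\lceil4r\rceil e_1$. Any $a\in\Lambda_{2r}$ and $b\in z+\Lambda_r$ satisfy $r\le|a-b|\le8r$. By \eqref{AP} and a union bound, with probability at least $1-Ce^{-cr}$ every such pair that is connected has $D(a,b)\le8\rho r$. By \eqref{holes}, with probability at least $1-Ce^{-cr}$ we have $0^*,y^*\in\Lambda_{2r}$ and $z^*\in z+\Lambda_r$. On both events, $D^*(0,y)\le D(0^*,z^*)+D(z^*,y^*)\le16\rho r$.
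\end{proof}

The constant $K$ is now fixed. Integrating the tail gives $\E[D^*(0,y)^2]\le C|y|^2$. Together with the triangle inequality and translation invariance, this yields
\begin{equation}\label{subadd}
0\le h(y)\le C|y|,\qquad h(y+z)\le h(y)+h(z).
\end{equation}

\subsection{Proof of Theorem~\ref{thD}}

We assume Theorem~\ref{thD*}; the reduction is routine and close to that of~\cite{GM09}. Both sides of \eqref{L1} vanish at $y=0$, so let $n=\|y\|_1\ge1$.

Let $F=\{0\conn y,\ 0\notin C_\infty\}$. On $\{0\conn y\}\setminus F$ we have $D(0,y)=D^*(0,y)$. On $F$ we have $|y|\le R<\infty$, and hence $D(0,y)\le(2R+1)^d$ and $\mu(y)\le CR$. So \eqref{finite} gives
\[
\P(F)\le Ce^{-cn},\qquad \E\big(|D(0,y)-\mu(y)|\,\1_F\big)\le C.
\]
The first bound and \eqref{modmu} give \eqref{modD}, since $x\le n$. The second gives \eqref{L1}, by \eqref{var}, \eqref{mean} and
\[
\E|D^*(0,y)-\mu(y)|\le\sqrt{\Var D^*(0,y)}+h(y)-\mu(y).
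\]

For \eqref{shape}, apply \eqref{modmu} with $x$ a large enough multiple of $\log n$ that the bound is summable over $y$. By the Borel--Cantelli lemma, almost surely
\[
|D^*(0,y)-\mu(y)|\le C\sqrt{\|y\|_1}\log\|y\|_1
\]
for all but finitely many $y$. Suppose that $0\in C_\infty$. Every $y\in C_\infty$ with $D(0,y)\le t$ or $\mu(y)\le t$ has $\|y\|_1\le Ct$. So, once $t$ is large enough to absorb the finitely many exceptions, all these $y$ satisfy $|D(0,y)-\mu(y)|\le C\sqrt t\log t$. Both inclusions follow.\qed

\section{Moderate deviations}\label{sec:mod}

We use Talagrand's convex distance inequality~\cite[Theorem 4.1.1 and Lemma 4.1.2]{Tal95}. Let $Q$ be a product probability on a finite product $\prod_{i\in I}E_i$ of finite sets. For a nonempty subset $S$, put
\[
d_T(\xi,S)=\sup\Big\{\min_{\xi'\in S}\sum_{i:\,\xi_i\ne\xi'_i}\alpha_i\ :\ \alpha_i\ge0,\ \sum_i\alpha_i^2\le1\Big\}.
\]
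Then $Q(S)\,Q(d_T(\cdot,S)\ge\lambda)\le e^{-\lambda^2/4}$ for all $\lambda\ge0$. Taking $\alpha=N^{-1/2}\1_J$ gives the usual ``certificate'' form (compare~\cite[Section 7.7]{AS}), which is all we need.

\begin{theorem}[Talagrand]\label{tal}
Let $S_-,S_+\subset\prod_{i\in I}E_i$ and $N,\kappa>0$. Suppose that for each $\xi\in S_-$ there is a set $J$ of at most $N$ indices such that every $\xi'\in S_+$ differs from $\xi$ in at least $\kappa$ indices of $J$. Then $Q(S_-)\,Q(S_+)\le e^{-\kappa^2/(4N)}$.
\end{theorem}

Fix integers $1\le t\le n$ and a point $y\in\Lambda_n$. Write $X=D^*(0,y)$ and $\Lambda=\Lambda_{(K+1)n}$. For $z\in\Zd$, the \emph{block} of index $z$ is the set of edges $\{v,v+e_i\}$ with $v\in tz+\{0,\dots,t-1\}^d$ and $1\le i\le d$. The blocks partition the edges, and any two endpoints $a,b$ of edges of one block satisfy $|a-b|\le t$. A path of length at most $t$ uses at most $2^d$ blocks, so a path of length at most $Kn$ uses at most
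\[
N=2^{d+1}Kn/t
\]
blocks.

Call a configuration \emph{good} if it has exactly one infinite cluster and
\begin{enumerate}
\item[(G1)] $D^*(a,b)\le Kt$ for all $a,b\in\Lambda$ with $|a-b|\le t$;
\item[(G2)] if $a,b\in\Lambda$, $|a-b|>t$ and $a\conn b$, then $a,b\in C_\infty$;
\item[(G3)] $|0^*|\le t$, $|y^*-y|\le t$ and $X\le Kn$.
\end{enumerate}
Let $G$ be the set of good configurations. By Lemma~\ref{tail}, \eqref{finite}, \eqref{holes} and a union bound,
\begin{equation}\label{good}
\P(G^c)\le Cn^{2d}e^{-ct}.
\end{equation}

In a good configuration, a block costs $O(t)$ however many of its edges are closed.

\begin{lemma}\label{repair}
In a good configuration, let $\pi$ be a lattice path in $\Lambda$ from $a$ to $b$, of length $|\pi|$, whose closed edges lie in at most $k$ blocks. Then
\[
D^*(a,b)\le|\pi|+(2k+1)Kt.
\]
\end{lemma}

\begin{proof}
Suppose first that $\pi$ is open. If $|a-b|\le t$, then $D^*(a,b)\le Kt$ by (G1). Otherwise $a,b\in C_\infty$ by (G2), and $D^*(a,b)=D(a,b)\le|\pi|$. This settles the case $k=0$.

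Now argue by induction on $k$, assuming that $\pi$ has a closed edge. Let $a'$ be the starting point of its first closed edge, and let $b'$ be the end point of the last edge of $\pi$ lying in the same block. The part $\pi_1$ of $\pi$ before the first of these edges is open. The part $\pi_2$ after the second has its closed edges in at most $k-1$ blocks. Since $|a'-b'|\le t$, condition (G1) gives
\begin{align*}
D^*(a,b)&\le D^*(a,a')+D^*(a',b')+D^*(b',b)\\
&\le(|\pi_1|+Kt)+Kt+(|\pi_2|+(2k-1)Kt).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{conc}
Let $m$ be a median of $X$. For all $u\ge0$,
\[
\P(|X-m|\ge u)\le C\exp\Big(-\frac{cu^2}{nt}\Big)+Cn^{2d}e^{-ct}.
\]
\end{prop}

\begin{proof}
If $u\le6Kt$, then $u^2/(nt)\le36K^2$, and the bound holds for $C$ large. So let $u>6Kt$. For $s\in\mathbb R$, set
\[
G_-=G\cap\{X\le s\},\qquad G_+=G\cap\{X\ge s+u\}.
\]

Take $\omega\in G_-$. Let $\gamma$ be a geodesic of $\omega$ from $a=0^*(\omega)$ to $b=y^*(\omega)$, and let $J$ be the set of blocks it uses. By (G3), $\gamma$ stays in $\Lambda$ and $J$ has at most $N$ elements.

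Now take any $\omega'\in G_+$, and let $k$ be the number of blocks of $J$ on which $\omega'$ differs from $\omega$. The edges of $\gamma$ that are closed in $\omega'$ lie in these $k$ blocks. Recall that $|\gamma|\le s$, $|a|\le t$ and $|b-y|\le t$. Applying (G1) and Lemma~\ref{repair} \emph{in the configuration $\omega'$}, we get
\[
s+u\le D^*_{\omega'}(0,a)+D^*_{\omega'}(a,b)+D^*_{\omega'}(b,y)\le s+(2k+3)Kt.
\]
Hence $k\ge\kappa:=u/(4Kt)$.

The states of the finitely many blocks containing an edge of $\Lambda$ are independent; let $Q$ be their joint law. Let $S_\pm$ be the set of restrictions to these blocks of the configurations in $G_\pm$, so that $\P(G_\pm)\le Q(S_\pm)$. We have just checked the hypothesis of Theorem~\ref{tal}. Therefore
\[
\P(X\le s)\,\P(X\ge s+u)\le\P(G_-)\P(G_+)+2\P(G^c)\le e^{-\kappa^2/(4N)}+2\P(G^c),
\]
and $\kappa^2/(4N)=cu^2/(nt)$. Take $s=m$, then $s=m-u$, and use \eqref{good}.
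\end{proof}

It remains to choose $t$.

\begin{coro}\label{cor}
There is a constant $C_0$ such that, for all large integers $n$ and all $y\in\Lambda_n$, we have $\Var D^*(0,y)\le Cn\log n$ and
\[
\P\big(|D^*(0,y)-h(y)|>x\sqrt n\big)\le Ce^{-cx}\qquad\text{for }C_0\log n\le x\le n.
\]
\end{coro}

\begin{proof}
First take $t=\lceil C_1\log n\rceil$, with $C_1$ so large that the last term in Proposition~\ref{conc} is at most $Cn^{-4}$. For large $n$ we have $t\le n$ and $m\le2h(y)\le n^2$. So for $u>n^2$, Lemma~\ref{tail} gives $\P(|X-m|>u)\le\P(X>u)\le Ce^{-cu}$. Thus
\[
\E(X-m)^2\le C\int_0^{n^2}u\big(e^{-cu^2/(nt)}+n^{-4}\big)\,du+C\int_{n^2}^\infty ue^{-cu}\,du\le Cn\log n.
\]
This bounds the variance, and also shows that $|h(y)-m|\le C\sqrt{n\log n}$.

Next let $C_0\log n\le x\le n$. If $C_0$ is large, then $|h(y)-m|\le x\sqrt n/2$. Proposition~\ref{conc} with $t=\lceil x\rceil$ and $u=x\sqrt n/2$ gives
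\[
\P(|X-h(y)|>x\sqrt n)\le Cn^{2d}e^{-cx}.
\]
If also $C_0\ge4d/c$, the right side is at most $Ce^{-cx/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD*}, estimates \eqref{var} and \eqref{mod}]
Apply Corollary~\ref{cor} with $n=\|y\|_1$, noting that $L\sqrt n\le n$ for large $n$. For the finitely many remaining $y$, the variance is finite and $x$ is bounded, so it suffices to enlarge $C$ and $A$.
\end{proof}

\section{Asymptotic behaviour of the expectation}\label{sec:mean}

We first identify the limit of $h$ along rays, by the same standard argument as in~\cite{GM09}.

\begin{lemma}\label{limit}
For every $y\in\Zd\setminus\{0\}$, $h(ky)/k\to\mu(y)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The translation by $y$ is ergodic, so by Kingman's subadditive theorem $D^*(0,ky)/k$ converges to a constant, almost surely and in $L^1$. By the ergodic theorem, $ky\in C_\infty$ for infinitely many $k$. On the event $\{0\in C_\infty\}$, which has positive probability, $D^*(0,ky)=D(0,ky)$ for these $k$. By \eqref{defmu}, the constant is $\mu(y)$.
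\end{proof}

Our tool is the following form of the Hobby--Rice theorem~\cite{HR65}; see also~\cite{Bur92}. We include its well-known proof.

\begin{lemma}\label{halving}
Let $\gamma:[0,\ell]\to\Rd$ be continuous. There are times $0=s_0\le s_1\le\dots\le s_{d+1}=\ell$ and a set $I\subset\{1,\dots,d+1\}$ such that
\[
\sum_{i\in I}\big(\gamma(s_i)-\gamma(s_{i-1})\big)=\sum_{i\notin I}\big(\gamma(s_i)-\gamma(s_{i-1})\big)=\frac{\gamma(\ell)-\gamma(0)}2.
\]
\end{lemma}

\begin{proof}
For $\xi$ in the Euclidean unit sphere of $\mathbb R^{d+1}$, put $s_i=\ell(\xi_1^2+\dots+\xi_i^2)$ and
\[
f(\xi)=\sum_{i=1}^{d+1}\sgn(\xi_i)\big(\gamma(s_i)-\gamma(s_{i-1})\big)\in\Rd.
\]
The map $f$ is odd. It is continuous, because the $i$th increment tends to $0$ with $\xi_i$. By the Borsuk--Ulam theorem, $f$ vanishes at some $\xi$. Take $I=\{i:\xi_i>0\}$.
\end{proof}

From it we shall deduce that $h$ is almost additive under doubling.

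\begin{prop}\label{doubling}
For all $y\in\Zd\setminus\{0\}$,
\[
2h(y)\le h(2y)+C\sqrt{|y|}\,\log(1+|y|).
\]
\end{prop}

This proposition completes the proof of Theorem~\ref{thD*}.

\begin{proof}[Proof of Theorem~\ref{thD*}, estimates \eqref{mean} and \eqref{modmu}]
By Lemma~\ref{limit},
\[
h(y)-\mu(y)=\sum_{j\ge0}2^{-j-1}\big(2h(2^jy)-h(2^{j+1}y)\big).
\]
The $j$th term is nonnegative by \eqref{subadd}, and at most $C2^{-j/2}\sqrt{|y|}\,\big(j+\log(1+|y|)\big)$ by Proposition~\ref{doubling}. Summing gives \eqref{mean}.

Now let $n=\|y\|_1$ and $C(1+\log n)\le x\le\sqrt n$, with $C$ large. Then \eqref{mean} gives $|h(y)-\mu(y)|\le x\sqrt n/2$, and \eqref{modmu} follows from \eqref{mod} with $L=1$, applied at $x/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{doubling}]
By \eqref{subadd} we may assume that $|y|$ is large. Put $n=2K|y|$ and $\varepsilon=C_2\sqrt n\log n$, with $C_2$ a large constant. Consider the three events
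\begin{enumerate}
\item[(a)] $|D^*(a,b)-h(b-a)|\le\varepsilon$ for all $a,b\in\Lambda_n$;
\item[(b)] $D^*(0,2y)\le n$;
\item[(c)] $0\in C_\infty$ and $2y\in C_\infty$.
\end{enumerate}
Apply Corollary~\ref{cor} with $2n$ in place of $n$ and $x=\varepsilon/\sqrt{2n}$, and take a union bound over the $O(n^{2d})$ pairs. For $C_2$ large, this shows that the probability of (a) tends to $1$ as $|y|\to\infty$. So does that of (b), by Lemma~\ref{tail}. By Harris's inequality, (c) has probability at least $\P(0\in C_\infty)^2>0$. We may therefore fix a configuration in which all three occur.

Let $\gamma:[0,\ell]\to\Rd$ be a geodesic from $0$ to $2y$ in this configuration, run at unit speed along its edges. By (b) and (c), its vertices lie in $\Lambda_n\cap C_\infty$. Take $(s_i)$ and $I$ from Lemma~\ref{halving}, and set $v_i=\gamma(\lfloor s_i\rfloor)$. Each of the sums
\[
\sum_{i\in I}(v_i-v_{i-1}),\qquad\sum_{i\notin I}(v_i-v_{i-1})
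\]
is within distance $2(d+1)$ of $y$. We use in turn \eqref{subadd}, then (a), then the fact that the $v_i$ lie in order on a geodesic, and then (a) again:
\begin{align*}
2h(y)&\le\sum_{i=1}^{d+1}h(v_i-v_{i-1})+C\\
&\le\sum_{i=1}^{d+1}D^*(v_{i-1},v_i)+(d+1)\varepsilon+C\\
&=D^*(0,2y)+(d+1)\varepsilon+C\\
&\le h(2y)+(d+2)\varepsilon+C.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale97}
K.~S. Alexander.
Approximation of subadditive functions and convergence rates in limiting-shape results.
\emph{Ann. Probab.} 25(1):30--55, 1997.

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}.
Third edition, Wiley, 2008.

\bibitem{AP96}
P.~Antal and A.~Pisztora.
On the chemical distance for supercritical Bernoulli percolation.
\emph{Ann. Probab.} 24(2):1036--1048, 1996.

\bibitem{Bur92}
D.~Yu. Burago.
Periodic metrics.
In \emph{Representation Theory and Dynamical Systems}, Adv. Soviet Math. 9, pages 205--210. Amer. Math. Soc., 1992.

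\bibitem{CN24}
V.~H. Can and V.~Q. Nguyen.
Subdiffusive concentration for the chemical distance in Bernoulli percolation.
arXiv:2406.14834, 2024.

\bibitem{CCGKS}
J.~T. Chayes, L.~Chayes, G.~R. Grimmett, H.~Kesten and R.~H. Schonmann.
The correlation length for the high-density phase of Bernoulli percolation.
\emph{Ann. Probab.} 17(4):1277--1302, 1989.

\bibitem{Coo22}
W.~Cooperman.
On the random G equation with nonzero divergence.
arXiv:2204.04124, 2022.

\bibitem{Dem22}
B.~Dembin.
The variance of the graph distance in the infinite cluster of percolation is sublinear.
arXiv:2203.01083, 2022.

\bibitem{DS88}
R.~Durrett and R.~H. Schonmann.
Large deviations for the contact process and two-dimensional percolation.
\emph{Probab. Theory Related Fields} 77(4):583--603, 1988.

\bibitem{GM04}
O.~Garet and R.~Marchand.
Asymptotic shape for the chemical distance and first-passage percolation on the infinite Bernoulli cluster.
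\emph{ESAIM Probab. Stat.} 8:169--199, 2004.

\bibitem{GM07}
O.~Garet and R.~Marchand.
Large deviations for the chemical distance in supercritical Bernoulli percolation.
\emph{Ann. Probab.} 35(3):833--866, 2007.

\bibitem{GM09}
O.~Garet and R.~Marchand.
D\'eviations mod\'er\'ees de la distance chimique.
arXiv:0907.0697, 2009. English version: Moderate deviations for the chemical distance in Bernoulli percolation, arXiv:0907.0698.

\bibitem{Gri99}
G.~R. Grimmett.
\emph{Percolation}.
Second edition, Springer, 1999.

\bibitem{GrM90}
G.~R. Grimmett and J.~M. Marstrand.
The supercritical phase of percolation is well behaved.
\emph{Proc. Roy. Soc. London Ser. A} 430:439--457, 1990.

\bibitem{HR65}
C.~R. Hobby and J.~R. Rice.
A moment problem in $L_1$ approximation.
\emph{Proc. Amer. Math. Soc.} 16:665--670, 1965.

\bibitem{Kes93}
H.~Kesten.
On the speed of convergence in first-passage percolation.
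\emph{Ann. Appl. Probab.} 3(2):296--338, 1993.

\bibitem{Tal95}
M.~Talagrand.
Concentration of measure and isoperimetric inequalities in product spaces.
\emph{Inst. Hautes \'Etudes Sci. Publ. Math.} 81:73--205, 1995.

\bibitem{Tes14}
R.~Tessera.
Speed of convergence in first passage percolation and geodesicity of the average distance.
arXiv:1410.1701, 2014.

\end{thebibliography}

\end{document}
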